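\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\def\l{\lambda}
\def\p{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Res}{\operatorname{Res}}

\newtheorem{prop}{Proposition}

\begin{document}
\title{Reflections and the general solution of multidimensional
dispersionless integrable hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the general local solution of the gauge-invariant closedness
equations for a Pl\"ucker form $\Omega_m$ meromorphic in the spectral
variable, for all $m\geqslant1$ and a spectral curve of any genus.
We show that every such form is induced from a universal one, built from
finitely many germs of complex reflections of an $m$-dimensional manifold.
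For a rational spectral curve the reflections are arbitrary and amount to
$md$ functions of $m$ variables, where $d$ is the degree of the form.
The form is recovered from them by a nonlinear Riemann-Hilbert problem.
This gives a vector Gibbons-Tsarev system as a normal form of the hierarchy
and settles the case $m=1$.
\end{abstract}

\section{Introduction}
In this work we take up the setting of \cite{BK}, where a dispersionless
hierarchy is described by a gauge-invariantly closed decomposable (Pl\"ucker)
form $\Omega_m$, and determine the forms which are meromorphic on a compact
spectral curve. It was shown in \cite{BK} that a nonlinear vector
Riemann-Hilbert problem produces such forms on the Riemann sphere. The
polynomial case was worked out there, and the general solution for $m=1$ was
left open. We prove that a Riemann-Hilbert problem produces \emph{all} rational
forms and identify its free data. We also allow a spectral curve of any genus
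$g$, as in the universal Whitham hierarchy \cite{Krich}.

First we restrict the form to a generic slice of dimension $m-1$ in the space of
independent variables. On the slice the first integrals ramify at finitely many
points of the spectral curve, and each of these points carries a germ of
complex reflection.

Then we build a universal form from the reflections and prove the main result:
every meromorphic closed Pl\"ucker form is induced from the universal one, and
the reflections are free parameters
(Propositions \ref{universal} and \ref{classification}). The second assertion
holds without restrictions if $g=0$ or $m=1$, and under an explicit rank
condition otherwise. For the forms of degree $d$ the reflections amount to $md$
functions of $m$ variables.

Finally, for $g=0$ we write the construction as a Riemann-Hilbert problem,
derive a vector Gibbons-Tsarev system, solve its Goursat problem, and return to
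the polynomial hierarchy and to the case $m=1$. All objects are holomorphic, and
all statements are local near a generic fibre.

The use of deformations of compact curves goes back to \cite{Pen}, \cite{Hit}.
The earlier completeness results closest to ours concern particular classes:
Riemann-Hilbert data for dKP \cite{TT}, master systems for Einstein-Weyl and
self-dual structures \cite{DFK}, \cite{CK}, which correspond to $g=0$, $d=2$,
$m=2,3$, and normal forms for neighbourhoods of rational curves in surfaces
\cite{Mish}, \cite{FL}. Germs of involutions of $\PP^1$ were used as twistor
data for \emph{toric} self-dual structures by Donaldson and Fine \cite{DF}; our
reflections play a similar role without any symmetry. Families of curves
selected by tangency conditions appear in \cite{DGM}. For $m=1$ our flows are
the classical variations of branch points, leading to Gibbons-Tsarev systems
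\cite{GT}, \cite{Od}. Related results on foliations of codimension one are
given in \cite{CLLPT}, \cite{LPT}.

\section{Closed Pl\"ucker forms and reflections}
Let $\pi:X\to B$ be a holomorphic family of compact Riemann surfaces of genus
$g$ over an $N$-dimensional domain of independent variables $b$. We denote by
$\l$ a local parameter on the fibres. For $g=0$ we take $X=\PP^1\times B$, and
$\l$ is the spectral variable. Let $\Omega_m\neq0$ be a meromorphic Pl\"ucker
form on $X$. Forms which differ by a meromorphic factor (a gauge) are
identified, and a change of variables means an isomorphism of families. We put
$r=m-1$.

Gauge-invariant closedness is equivalent to involutivity of the kernel of
$\Omega_m$ \cite{BK}, and we call such forms closed. A closed form defines a
foliation of codimension $m$ which is regular outside a singular set of
codimension at least two. Near a regular point
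\[
\Omega_m= df^0\wedge\dots\wedge df^{m-1},
\]
where $f=(f^0,\dots,f^{m-1})$ is a submersion, called a system of first
integrals. We exclude the trivial case $\p_\l f\equiv0$, in which the form comes
from $B$.

The points where $\p_\l f=0$ are called tangency points. The order
$e(p)\geqslant2$ of a tangency point $p$ is the order of the first non-vanishing
$\l$-derivative of $f$. We call a fibre \emph{generic} if it avoids the singular
set, and the tangency points near it form disjoint sections of $\pi$ (possibly
none) with constant $e$. The singular set has dimension at most $N-1$, the
tangency set has dimension at most $N$, and $\pi$ is proper. Hence generic fibres
correspond to an open dense subset of $B$. Below $\Gamma$ is the fibre over
$0\in B$, the foliation is regular along $\Gamma$, and we work with germs along
$\Gamma$.

A \emph{slice} is an $r$-dimensional submanifold $S\ni0$ of $B$, with coordinates
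$x=(x_1,\dots,x_r)$. The manifold $Y=\pi^{-1}(S)$ has dimension $m$, and the
restriction of $\Omega_m$ to $Y$ is given by the Jacobian
\[
J=\det(\p_\l f,\p_{x_1}f,\dots,\p_{x_r}f).
\]
On $\Gamma$ it represents a section of $K_\Gamma\otimes\det\cN$, where $\cN$ is
the normal bundle of the foliation. The number of its zeros,
\[
d=\deg\cN|_\Gamma+2g-2,
\]
does not depend on the slice, and we call it the \emph{degree} of the form.

We call a slice \emph{good} if $J|_\Gamma$ has finitely many zeros
$p_1,\dots,p_n$, and near each $p_i$ there are coordinates
$(z_i,y_i)\in\C\times\C^r$ on $Y$, centred at $p_i$, such that $z_i$ is a local
parameter on $\Gamma$ and, for a suitable system of first integrals,
\begin{equation}
f|_Y=(z_i^{e_i},y_i),\qquad e_i\geqslant2.
\label{good}
\end{equation}
Then $d=\sum(e_i-1)$. The deck group of the map (\ref{good}) is generated by
\begin{equation}
\sigma_i:(z_i,y_i)\mapsto(\varepsilon_iz_i,y_i),\qquad
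\varepsilon_i=\exp(2\pi\sqrt{-1}/e_i),
\label{refl}
\end{equation}
and $\sigma_i$ depends only on the form and the slice. Any germ of automorphism
of $Y$ which can be written as (\ref{refl}) in such coordinates is called a
\emph{reflection}, and the hypersurface $z_i=0$ is its \emph{mirror}. A family of
curves $Y\to S$ of dimension $m$, together with reflections at distinct points of
$\Gamma$, will be called \emph{reflection data}.

Let us show that good slices exist if $\Gamma$ is generic. For $p\in\Gamma$ let
$\ell_p\subset\C^m$ be the line spanned by the first non-vanishing
$\l$-derivative of $f$. It depends holomorphically on $p$. Differentiation of $f$
along $B$ gives a map $T_0B\to\C^m/\ell_p$, which is onto because $f$ is a
submersion. Its kernel $L_p$ has codimension $r$ and does not depend on the
choice of $f$ or $\l$. So $p\mapsto L_p$ is a holomorphic map from $\Gamma$ to a
Grassmannian. Writing $\p_\l f=\l^{e-1}v(\l)$ on $\Gamma$ with $v(0)\neq0$
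(here $e=1$ if there is no tangency), we get
\[
J|_\Gamma=\l^{e-1}\det(v,\p_xf).
\]
The last factor is the pull-back of the equation of the Schubert hypersurface
$\{L:L\cap T_0S\neq0\}$. By Kleiman's theorem \cite{Kl}, a map from a smooth
projective variety to a Grassmannian is transversal to a generic translate of
any smooth subvariety. We apply it to the strata of the hypersurface and conclude
that for generic $T_0S$ this factor has only simple zeros, none of them at a
tangency point.

Near a tangency point we choose $\l$ vanishing on the section of tangency points.
Then $f=f_0(b)+\l^ef_1(\l,b)$ and $\det(f_1,\p_xf_0)\neq0$. Hence $f_0(S)$ is a
smooth hypersurface $\{h=0\}$ in $\C^m$, transversal to $f_1$. Let us complete $h$
to coordinates $(h,y)$. On $Y$ the function $h\circ f$ is $\l^e$ times a unit, so
it equals $z^e$, and $y\circ f$ gives coordinates on $\{\l=0\}$. This is
(\ref{good}).

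At a simple zero of $J$ which is not a tangency point, $f|_Y$ has corank one. Let
$\xi$ span the kernel of its differential, and let $\alpha\neq0$ be a covector
annihilating the image. The projection $c$ of $\xi$ to $T_0S$ is not zero, since
$\p_\l f\neq0$. By the Morse lemma with parameters, $f|_Y$ has the form $(z^2,y)$
provided that $\alpha(d^2f(\xi,\xi))\neq0$. Take coordinates $(x,s)$ on $B$ with
$S=\{s=0\}$, and replace $S$ by $\{s=Q(x)\}$, where $Q$ is quadratic. This
preserves $T_0S$ and $J|_\Gamma$, and adds $2\alpha(\p_sf\cdot Q(c))$ to the number
$\alpha(d^2f(\xi,\xi))$. We have $\alpha\circ\p_sf\neq0$, because $f$ is a
submersion. So a generic $Q$ works for all these points at once. The mirror
$\{J=0\}$ is transversal to $\Gamma$, as the zero is simple. We have proved
\begin{prop}
At a generic fibre there exists a good slice, with $e_i=e(p_i)$ at the tangency
points and $e_i=2$ at all other points $p_i$.
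\label{slice}
\end{prop}

Reflections admit an explicit parametrization. Let $(w,x)$ be local coordinates
on $Y$.
\begin{prop}
Reflections of order $e$ with the mirror $w=0$ are in one-to-one correspondence
with collections of $m(e-1)$ arbitrary holomorphic germs $a^k_j(s)$ of $m$
variables $s=(s^0,\dots,s^r)$. The invariants of the reflection are generated by
the functions $s(w,x)$ defined by
\begin{equation}
w^e=s^0\Bigl(1+\sum_{j=1}^{e-1}a^0_j(s)w^j\Bigr),\qquad
x_k=s^k+\sum_{j=1}^{e-1}a^k_j(s)w^j,\quad 1\leqslant k\leqslant r.
\label{param}
\end{equation}
\label{free}
\end{prop}
Indeed, for a given reflection the ring of germs is a free module over the ring
of invariants $\C\{z^e,y\}$. As $w/z$ is a unit, $1,w,\dots,w^{e-1}$ is a basis.
The expansions of $x_k$ and of $w^e=z^e(w/z)^e$ in this basis are unique and have
the form (\ref{param}). Here $s^0/z^e$ is a unit and $s^k=x_k$ on the mirror, so
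the $s^k$ generate the invariants. Conversely, for arbitrary $a^k_j$ the implicit
function theorem solves (\ref{param}) for $s$, with $s^0/w^e$ a unit. Then
$z=(s^0)^{1/e}$ and $y=(s^1,\dots,s^r)$ are coordinates which define a reflection,
and the two constructions are mutually inverse.

\section{The universal form. Spectral curves of arbitrary genus}
\textbf{Question}
{\em Do the reflections determine the form away from the slice, and can they be
prescribed arbitrarily?}

\medskip
Let us fix reflection data and coordinates $(z_i,y_i)$ as in (\ref{refl}). We
introduce $d$ times $t=(t_{ij})$ and the polynomials
\[
P_i(\zeta,t)=\zeta^{e_i}+\sum_{j=0}^{e_i-2}t_{ij}\zeta^j.
\]
Choose a small $\rho>0$. For $t$ close to zero we remove from $Y$ the sets
$|z_i|\leqslant\rho$ and attach new charts $(\zeta_i,y_i)$, $|\zeta_i|<3\rho$, by
the rule
\begin{equation}
z_i^{e_i}=P_i(\zeta_i,t),
\label{glue}
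\end{equation}
where $z_i$ is the root close to $\zeta_i$ and $y_i$ is unchanged. This is an
$m$-dimensional version of the Schiffer variation. We get manifolds $Y_t$ with
$Y_0=Y$. Their union $\cY$ carries a regular foliation of codimension $m$. Its
first integrals are $(P_i(\zeta_i,t),y_i)$ in the new charts and local coordinates
of $Y$ elsewhere; they agree by (\ref{glue}).

To deform $\Gamma$ together with $Y$ we use the following theorem of Kodaira
\cite{Kod}. Let $\Gamma$ be a compact submanifold of a fibre of a holomorphic
submersion, with normal bundle $\nu$ in this fibre, and let $H^1(\Gamma,\nu)=0$.
Then the compact submanifolds of the fibres close to $\Gamma$ form a family with a
smooth base, from which every other such family is induced. This base is mapped
submersively to the base of the submersion, and the kernel of the differential is
$H^0(\Gamma,\nu)$.

The normal bundle of $\Gamma$ in $Y$ is $\cO^r$, so for $g>0$ the theorem does not
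apply directly. We therefore allow $x$ to have a pole. Take a point $q\in\Gamma$
which is distinct from the $p_i$ and is not a Weierstrass point, and coordinates
$(w,x)$ on $Y$ centred at $q$. We reglue the chart at $q$ in all $Y_t$ by the rule
$\hat x=w^gx$, and denote the result by $\widehat\cY$. The foliation extends to it,
with first integrals $(w,\hat x)$. The normal bundle becomes $\cO(gq)^r$, for which
$H^1=0$ and $H^0=\C^r$ consists of constants. So Kodaira's theorem gives a family of
curves
\[
\widehat X\to(\C^{r+d},0).
\]
The coordinates on its base are $t$ and the constant term of the Laurent expansion
of $x$ at $q$ along the curve, again denoted by $x$. Over $t=0$ this family is $Y$.
Pulling the foliation back to $\widehat X$, we obtain a closed Pl\"ucker form
$\widehat\Omega_m$, which we call \emph{universal}.

Let $\Pi(x,t)\in\C^{rg}$ be the polar part of the same Laurent expansion. The curves
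which lie in $\cY$ correspond to the analytic set
\[
M=\{(x,t):\Pi(x,t)=0\},
\]
which contains $S=\{t=0\}$. For $g=0$ or $m=1$ there are no equations.

\begin{prop}
Every closed Pl\"ucker form having a good slice with the given reflection data is
induced from $\widehat\Omega_m$ by a holomorphic map $\chi:(B,0)\to(M,0)$ which is
the identity on $S$. In particular, near a generic fibre every meromorphic closed
Pl\"ucker form is induced from a universal one.
\label{universal}
\end{prop}
To prove it, we construct a map $\mu:X\to\cY$. The functions $(z_i^{e_i},y_i)$
generate the invariants of $\sigma_i$, so they extend to a system of first integrals
$(h_i,y_i)$ near $p_i$. The restriction of $h_i$ to $\Gamma$ has a zero of order
$e_i$. Since $P_i$ is a versal deformation of $\zeta^{e_i}$ \cite{AGV}, there are a
local parameter $\zeta_i$ on the fibres and holomorphic functions $t_{ij}(b)$ such
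that
\begin{equation}
h_i=P_i(\zeta_i,t(b)).
\label{versal}
\end{equation}
For $b\in S$ we have $h_i=z_i^{e_i}$, so $P_i$ has a single root of multiplicity
$e_i$. The sum of the roots is zero, hence $t(b)=0$ on $S$. After multiplying
$\zeta_i$ by a root of unity we have $\zeta_i=z_i$ on $Y$. We take $\rho$ so small
that (\ref{versal}) holds on the discs used in the gluing.

At the points of $\Gamma$ other than the $p_i$, the manifold $Y$ is transversal to
the leaves and has complementary dimension. So near each of these points there is a
unique retraction $\psi$ onto $Y$ which is constant on the local leaves. By
uniqueness these retractions glue together. We put
\[
\mu=(\psi,t(b))\quad\text{outside the discs},\qquad
\mu=(\zeta_i,y_i,t(b))\quad\text{in the discs}.
\]
On the overlaps $h_i\circ\psi=h_i$ and $y_i\circ\psi=y_i$, so by (\ref{versal}) the two
expressions are related by (\ref{glue}). The branch of the root is the right one,
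because $\zeta_i=z_i$ on $Y$. Thus $\mu$ is well defined, and it pulls the first
integrals of $\cY$ back to systems of first integrals of $\Omega_m$.

The map $\mu$ is the identity on $Y$, so it embeds every fibre close to $\Gamma$ in
$Y_{t(b)}$. The same is true after composition with the map $\cY\to\widehat\cY$ given
near $q$ by $(w,x)\mapsto(w,w^gx)$. By Kodaira's theorem $X$ is induced from
$\widehat X$ by a map $\chi$, and $\Omega_m$ is the pull-back of $\widehat\Omega_m$. The
curves lie in $\cY$, so $\Pi\circ\chi=0$. This proves the first statement. The second
follows from Proposition \ref{slice}.

\medskip
Let us now compute the differential of $\Pi$ at the origin. By (\ref{glue}), at fixed
$(\zeta_i,y_i)$ and $t=0$ we have $\p z_i/\p t_{ij}=z_i^{j+1-e_i}/e_i$. So the
derivative along $t_{ij}$ of the $x$-coordinates of the curve is a meromorphic vector
function on $\Gamma$ with poles only at $p_i$ and $q$. Its polar part at $p_i$ is that
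of $e_i^{-1}z_i^{j+1-e_i}\,\p x/\p z_i$, where the derivative is taken at fixed $y_i$.
Its polar part at $q$ is $\p\Pi/\p t_{ij}$. For any $r$-tuple $\omega$ of holomorphic
differentials on $\Gamma$, the residue theorem gives
\begin{equation}
\Res_q\Bigl\langle\omega,\frac{\p\Pi}{\p t_{ij}}\Bigr\rangle=
-\frac1{e_i}\Res_{p_i}z_i^{j+1-e_i}
\Bigl\langle\omega,\frac{\p x}{\p z_i}\Bigr\rangle.
\label{res}
\end{equation}
Since $q$ is not a Weierstrass point, the pairing on the left is non-degenerate.

We call the reflection data \emph{regular} if the $d$ linear functionals of $\omega$ on
the right of (\ref{res}) have the maximal rank $rg$, and keep it when any one
functional with $j=0$ is omitted. For $g=0$ or $m=1$ this condition is empty.

If all $e_i=2$, the functionals are proportional to $\langle\omega(p_i),c_i\rangle$,
where the vectors $c_i=\p x/\p z_i(p_i)$ are arbitrary by Proposition \ref{free}. A
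determinant formed by $rg$ of these functionals is not identically zero in $(p_i,c_i)$.
To see this, take each basis vector of $\C^r$ at $g$ points in general position. So for
$d>rg$ generic data with $e_i=2$ are regular.

We call a form \emph{reduced} if no non-zero vector of $T_0B$ lifts to a holomorphic
vector field along $\Gamma$ tangent to the leaves; this excludes inessential variables.
A reduced form is called \emph{complete} if
\[
N=d+(m-1)(1-g).
\]

Let the data be regular. By (\ref{res}), $M$ is a manifold of dimension $r+d-rg$, and
$dt_{i0}\neq0$ on $T_0M$ for every $i$. Consider the family over $M$, which is mapped to
$\cY$, and the pull-backs of the first integrals of $\cY$. Away from the $p_i$ they define a
submersion already on $Y$. At $p_i$ the differentials $dy_i$ are independent on $Y$, while
$dP_i=dt_{i0}$ is non-zero and vanishes on $Y$. Thus the foliation is regular, and $S$ is a
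good slice with the given reflections.

This form is reduced. Indeed, let $\xi$ be a holomorphic lift of $v\in T_0M$ tangent to the
leaves. The equation $\xi P_i=0$ on $\Gamma$ reads
\[
e_i\zeta_i^{e_i-1}\,\xi\zeta_i+\sum_{j=0}^{e_i-2}dt_{ij}(v)\,\zeta_i^j=0,
\]
so all $dt_{ij}(v)$ vanish. Then $\xi$ is tangent to $Y$, and $\xi=0$ by transversality.

For any other form with the same data, a vector in the kernel of $d\chi$ has a lift
annihilated by $d\mu$, and this lift is tangent to the leaves. So for a reduced form $\chi$
is an immersion, and for a complete one it is an isomorphism onto $M$. Summing up, we have
\begin{prop}
For any regular reflection data there is a complete form having a good slice with these
data. It is unique up to a change of variables, and every form with these data is induced
from it. All data are regular if $g=0$ or $m=1$. Generic data with $e_i=2$ are regular if
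$d>(m-1)g$.
\label{classification}
\end{prop}
By Proposition \ref{free}, reflections with given mirrors are parametrized by
$\sum m(e_i-1)=md$ arbitrary functions of $m$ variables. The mirrors, the family $Y\to S$,
its isomorphisms and the choice of the slice involve only functions of $m-1$ variables. In
this sense \emph{complete forms of degree $d$ with regular data depend on exactly $md$
functions of $m$ variables, whatever the genus}. For $g>0$, $m>1$ and non-regular data
Proposition \ref{universal} remains valid, but we make no claim about the smoothness or the
dimension of $M$.

\subsubsection*{Reductions}
The two classes of reductions considered in \cite{BK} have a simple meaning for the data. A
meromorphic first integral is locally a function of $f$, so its restriction to $Y$ is
invariant under all $\sigma_i$. Conversely, an invariant meromorphic function on $Y$ is a
function of $(z_i^{e_i},y_i)$ near $p_i$. It extends to $X$ by means of $(h_i,y_i)$ in the discs
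and by means of $\psi$ outside. The same argument applies to $m$-forms, because a multiple of
$df^0\wedge\dots\wedge df^{m-1}$ is closed in the ordinary sense exactly when the factor is a
first integral. This gives
\begin{prop}
Restriction to $Y$ identifies meromorphic first integrals of $\Omega_m$ with meromorphic
functions on $Y$ invariant under all reflections. It identifies the gauges in which
$d\Omega_m=0$ with non-zero invariant meromorphic $m$-forms on $Y$.
\end{prop}
Thus volume-preserving reductions correspond to invariant volume forms. For $g=0$, the hyper CR
reduction $\Omega_m\wedge d\l=0$ corresponds to reflections preserving $\l$. Indeed, the extension
of an invariant $\l$ has degree one on each fibre and may serve as the spectral variable.

\section{Nonlinear Riemann-Hilbert problem}
For $g=0$ the universal form can be computed by iterations. Let $Y=\PP^1\times S$, $q=\infty$,
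and let $\gamma_i$ be small disjoint circles around the points $p_i$. We look for a vector
function $\Psi=(\Psi^0,\dots,\Psi^{m-1})$ holomorphic in $\l$ outside the circles, with
\begin{equation}
\Psi=(\l,x)+\frac{u(x,t)}{\l}+O(\l^{-2}),\qquad\l\to\infty,
\label{norm}
\end{equation}
and for functions $\zeta_i$, $\eta_i$ holomorphic inside $\gamma_i$, such that
\begin{equation}
z_i(\Psi)^{e_i}=P_i(\zeta_i,t),\qquad y_i(\Psi)=\eta_i\qquad\text{on }\gamma_i.
\label{RH}
\end{equation}
In contrast with \cite{BK}, the times $t$ enter the jump and not the singularity at infinity.

Put $G_i=(z_i,y_i)$ and $\Phi=G_i^{-1}(\zeta_i,\eta_i)$. Then (\ref{RH}) takes the form
$\Psi=R(\Phi)$, where near $\gamma_i$
\[
R=G_i^{-1}\circ(P_i^{1/e_i}\times\mathrm{id})\circ G_i,\qquad R|_{t=0}=\mathrm{id}.
\]
Let $C$ be the Cauchy projector onto the functions holomorphic inside the circles, along those
holomorphic outside and vanishing at infinity. For $\varphi=\Phi-(\l,x)$ the problem is equivalent to
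\[
\varphi=-C\bigl[(R-\mathrm{id})\bigl((\l,x)+\varphi\bigr)\bigr].
\]
The operator $C$ is bounded in a H\"older norm, and $R-\mathrm{id}$ is $O(t)$ together with its
derivatives. So for small $(x,t)$ the right-hand side is a contraction of a small ball, and there is
a unique small solution, holomorphic in $(x,t)$.

This solution parametrizes the compact curve in $Y_t$ with the coordinate $x$, and condition
(\ref{norm}) fixes the M\"obius freedom in $\l$. Therefore
\[
\widehat\Omega_m=d\Psi^0\wedge\dots\wedge d\Psi^{m-1}\quad\text{outside},\qquad
\widehat\Omega_m=dP_i\wedge d\eta_i^1\wedge\dots\wedge d\eta_i^r\quad\text{inside }\gamma_i,
\]
up to a gauge. Propositions \ref{universal} and \ref{classification} now give the converse to the
construction of \cite{BK}.
\begin{prop}
Near a generic fibre, every closed Pl\"ucker form rational in $\l$ is obtained from the solution of
(\ref{norm}), (\ref{RH}) by a substitution $(x,t)=\chi(b)$ and a M\"obius transformation of $\l$
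depending on $b$. For arbitrary reflections this solution defines a complete form of degree $d$ in
$m-1+d$ variables.
\label{rational}
\end{prop}

\subsection*{Vector Gibbons-Tsarev system}
Let all $e_i=2$. This is the general case, since for generic $t$ the polynomials $P_i$ have only simple
critical points. We write $t_i=t_{i0}$, $\p_i=\p/\p t_i$, $x_0=\l$, and denote by $p_i(x,t)$ the zero of
$\zeta_i$.

The leaves are spanned by commuting vector fields $D_i=\p_i+\sum_{k=0}^rA_i^k\,\p/\p x_k$. The field $D_i$
annihilates $\Psi$ and all $(\zeta_j^2+t_j,\eta_j)$. For small $t$ the Jacobians of $\Psi$ and of
$(\zeta_j,\eta_j)$ with respect to $(\l,x)$ do not vanish. Hence the only singularity of $A_i^k$ is a simple
pole at $\l=p_i$, coming from $D_i\zeta_i=-1/(2\zeta_i)$. Together with (\ref{norm}) this yields
\begin{equation}
D_i=\p_i-\frac{U_i}{\l-p_i},\qquad
U_i=\sum_{k=0}^{m-1}(\p_iu^k)\frac{\p}{\p x_k}.
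\label{Lax}
\end{equation}
Put $\beta_{ji}=U_j(\l-p_i)$ and $w_i=(\l-p_i)^{-1}$. Then $D_jw_i=w_i^2(\p_jp_i+w_j\beta_{ji})$, and the
components of $[D_i,D_j]$ form the vector
\[
(D_jw_i)\,\p_iu-(D_iw_j)\,\p_ju+(w_i-w_j)\,\p_i\p_ju+w_iw_j(U_i\p_ju-U_j\p_iu).
\]
The absence of double poles gives the first equation below. Under this equation
$D_jw_i=-\beta_{ji}w_iw_j/(p_i-p_j)$, and the whole vector is a multiple of $w_iw_j$. So the commutativity
conditions are
\begin{equation}
\begin{aligned}
\p_jp_i&=\frac{\beta_{ji}}{p_j-p_i},\\
\p_i\p_ju&=\frac{\beta_{ji}\,\p_iu+\beta_{ij}\,\p_ju}{(p_i-p_j)^2}
+\frac{U_j\p_iu-U_i\p_ju}{p_i-p_j},\qquad i\neq j.
\end{aligned}
\label{VGT}
\end{equation}
For $m=1$ we have $\beta_{ji}=\p_ju$, and (\ref{VGT}) is the Gibbons-Tsarev system \cite{GT}. On the slice,
$U_i$ spans the kernel of the differential of the map (\ref{good}) at the points of the mirror. This kernel is
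transversal to the mirror, so $\beta_{ii}\neq0$.

\begin{prop}
For each $i=1,\dots,d$ let arbitrary holomorphic germs $p_i$ and $u$ be given on the subspace
$\{t_j=0,\ j\neq i\}$, such that $u|_{t=0}=0$, the $p_i(0)$ are distinct and $\beta_{ii}(0)\neq0$. Then
(\ref{VGT}) has a unique holomorphic solution with these Goursat data, and it is given by the problem
(\ref{norm}), (\ref{RH}).
\end{prop}
To prove it, consider first any solution with $u|_{t=0}=0$ and $\beta_{ii}\neq0$. We allow $d=1$, when there are
no equations. Near the hypersurface $\Sigma_i=\{\l=p_i\}$ the leaves are spanned by $(\l-p_i)D_i$ and the fields
$D_j$, $j\neq i$. On $\Sigma_i$ the first field equals $-U_i$ and is transversal to $\Sigma_i$. The others are
tangent to $\Sigma_i$ by the first equation of (\ref{VGT}), and they annihilate $t_i$. So the foliation is regular,
and it has a system of first integrals $(h_i,y_i)$ such that $h_i=t_i$ on $\Sigma_i$, and $y_i=x$ on
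$\Sigma_i\cap\{t_j=0,\ j\neq i\}$.

The equation $U_ih_i=(\l-p_i)\p_ih_i$ implies
\[
h_i=t_i+\kappa_i(\l-p_i)^2,\qquad 2\kappa_i\beta_{ii}=1\quad\text{on }\Sigma_i.
\]
Hence the slice $t=0$ is good, with $z_i^2=h_i$, and $t_i$ is the critical value of $h_i$ on the fibre, as in
(\ref{versal}). The coefficients of $D_i-\p_i$ are $O(\l^{-1})$, so the retraction $\psi$ satisfies (\ref{norm}).
Thus $\chi$ is the identity, and the solution is given by (\ref{RH}).

The functions $(z_i,y_i)$ on the slice depend only on the restriction of $D_i$ to the $i$-th coordinate subspace.
This proves uniqueness. For existence, we apply the above argument with $d=1$ to each of the given fields $D_i$
separately, and solve (\ref{RH}) with the resulting functions $(z_i,y_i)$. On the $i$-th subspace the jumps on the
other circles are trivial, so this solution has the prescribed data.

\subsection*{Polynomial $\Omega_m$}
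For $m\geqslant2$ the polynomial hierarchy \cite{BDM}, \cite{BK} is defined by the series
\begin{equation}
\Psi^0=\l+O(\l^{-1}),\qquad
\Psi^k=\sum_{n=0}^{n_k}t^k_n(\Psi^0)^n+O(\l^{-1}),\qquad t^k_0=x_k,
\label{series}
\end{equation}
and by the condition that the form $\tilde\Omega_m$, obtained by dividing $d\Psi^0\wedge\dots\wedge d\Psi^{m-1}$ by
its coefficient at $d\l\wedge dx_1\wedge\dots\wedge dx_r$, is polynomial in $\l$. Here we keep finitely many times. The
series may be formal, with coefficients holomorphic on a common domain.

For a solution of this hierarchy put $d=\sum n_k$ and
\begin{equation}
f^0=1/\Psi^0,\qquad
f^k=(f^0)^{n_k}\Psi^k=\sum_{n=0}^{n_k}t^k_n(f^0)^{n_k-n}+O\bigl((f^0)^{n_k+1}\bigr).
\label{infty}
\end{equation}
These are power series in $1/\l$ with independent differentials at $\l=\infty$, and their exterior product is
$\l^{-d-2}\tilde\Omega_m$ times a unit. So the foliation is regular, has no tangency points, and has degree $d$. By
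(\ref{infty}), a holomorphic vector field along a fibre which annihilates all $f^k$ annihilates all $t^k_n$. Since
$N=r+d$, the form is complete.

Conversely, take a complete rational form without tangency points. The bundle $E=\cN|_\Gamma/T\Gamma$ has degree $d$ and
is generated by $T_0B$, so $E=\bigoplus\cO(n_k)$ with $n_k\geqslant0$. The map $T_0B\to H^0(E)$ is injective because the
form is reduced, and hence bijective. Near a point of $\Gamma$ choose first integrals such that $f^0$ is a local parameter
on $\Gamma$ centred at this point, $f^k|_\Gamma=0$ for $k\geqslant1$, and the $df^k$ are dual to local generators of the
summands of $E$.

Define $\Psi$ and $t^k_n$ by (\ref{infty}), and normalize $\l$ by (\ref{series}). The differentials $dt^k_n$ give the Taylor
coefficients up to order $n_k$ of the sections of $\cO(n_k)$, so the $t^k_n$ are coordinates on $B$. By (\ref{infty}), the
Jacobian of $f$ with respect to $(f^0,x)$ has a zero of order $d$ at $\l=\infty$ on every fibre. It therefore has no other
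zeros, and $\tilde\Omega_m$ is polynomial. Thus we obtain
\begin{prop}
Up to a change of variables, complete rational forms of degree $d$ without tangency points are exactly the solutions of the
polynomial hierarchy with $\sum n_k=d$. Each of them is equivalent to a solution of (\ref{VGT}).
\end{prop}
For $d=2$ our count gives four functions of two variables for the Manakov-Santini system \cite{MS} ($m=2$), and six functions
of three variables for the self-duality equations ($m=3$), in agreement with \cite{DFK}. In both cases a solution together with
a good slice is the same thing as a pair of holomorphic involutions of the type (\ref{refl}).

\subsection*{Meromorphic $\Omega_1$}
For $m=1$ the slice is a point. The data consist of a compact Riemann surface and germs of periodic maps at finitely many of its
points, and they are always regular. By Proposition \ref{classification}, near a generic fibre every meromorphic integrable
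1-form of degree $d$ is induced from a complete form in $d$ variables. For $g=0$ it is found from the scalar problem (\ref{RH}).
This answers the question raised in \cite{BK}. A hierarchy exists in this case too, because each new reflection adds new
commuting flows.

The absence of a hierarchy noticed in \cite{BK} is a property of polynomial forms. Let $\Omega_1-d\l$ be polynomial of degree
$k\geqslant3$ in $\l$ and contain no $d\l$. The only tangency point on a generic fibre is $\l=\infty$, and its order is $k-1$ on
all nearby fibres. So in (\ref{versal}) only the constant term of the polynomial varies, and the form is induced from a single
ordinary differential equation, in agreement with \cite{CLLPT}.

As an illustration, consider the higher Liouville equations \cite{BZM}, \cite{BK}. They are the closedness equations for
\[
\Omega_1=d\l+u\,dx-Q(\l)\,dz,
\]
where $Q$ is a monic polynomial of degree $k$ with $Q(0)=1$. Let $V_x=u$ and $\Lambda=\l+V$. Then
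$\Omega_1=d\Lambda-F\,dz$ with $F=Q(\Lambda-V)+V_z$, and closedness means that $F_x=0$ at fixed $\Lambda$. The general solution for
every $k$ is therefore
\[
u=V_x,\qquad Q(\l)=F(\l+V,z)-V_z,\qquad V_z=F(V,z)-1.
\]
Here $F(\Lambda,z)$ is an arbitrary monic polynomial of degree $k$ in $\Lambda$ with coefficients depending on $z$, and the initial
value $V(x,0)$ is arbitrary.

\begin{thebibliography}{99}
\bibitem{BK} L.V. Bogdanov and B.G. Konopelchenko, Projective differential geometry of
multidimensional dispersionless integrable hierarchies, arXiv:1310.0203.
\bibitem{Krich} I.M. Krichever, The $\tau$-function of the universal Whitham hierarchy, matrix
models and topological field theories, Comm. Pure Appl. Math. 47 (1994) 437.
\bibitem{Pen} R. Penrose, Nonlinear gravitons and curved twistor theory, Gen. Rel. Grav. 7 (1976) 31.
\bibitem{Hit} N.J. Hitchin, Complex manifolds and Einstein's equations, Lecture Notes in Math. 970
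(1982) 73.
\bibitem{TT} K. Takasaki and T. Takebe, Integrable hierarchies and dispersionless limit, Rev. Math.
Phys. 7 (1995) 743.
\bibitem{DFK} M. Dunajski, E.V. Ferapontov and B. Kruglikov, On the Einstein-Weyl and conformal
self-duality equations, arXiv:1406.0018.
\bibitem{CK} D.M.J. Calderbank and B. Kruglikov, Integrability via geometry: dispersionless
differential equations in three and four dimensions, arXiv:1612.02753.
\bibitem{Mish} M.B. Mishustin, Neighborhoods of the Riemann sphere in complex surfaces, Funct. Anal.
Appl. 27 (1993) 176.
\bibitem{FL} M. Falla Luza and F. Loray, Projective structures, neighborhoods of rational curves and
Painlev\'e equations, arXiv:1707.07868.
\bibitem{DF} S.K. Donaldson and J. Fine, Toric anti-self-dual 4-manifolds via complex geometry,
arXiv:math/0602423.
\bibitem{DGM} M. Dunajski, S. Gindikin and L.J. Mason, Solitons and admissible families of rational
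curves in twistor spaces, arXiv:math-ph/0403021.
\bibitem{GT} J. Gibbons and S.P. Tsarev, Reductions of the Benney equations, Phys. Lett. A 211
(1996) 19.
\bibitem{Od} A. Odesskii, Integrable structures of dispersionless systems and differential geometry,
arXiv:1609.08969.
\bibitem{CLLPT} D. Cerveau, A. Lins Neto, F. Loray, J.V. Pereira and F. Touzet, Complex codimension
one singular foliations and Godbillon-Vey sequences, arXiv:math/0406293.
\bibitem{LPT} F. Loray, J.V. Pereira and F. Touzet, Deformation of rational curves along foliations,
arXiv:1712.08330.
\bibitem{Kl} S.L. Kleiman, The transversality of a general translate, Compositio Math. 28 (1974) 287.
\bibitem{Kod} K. Kodaira, On stability of compact submanifolds of complex manifolds, Amer. J. Math. 85
(1963) 79.
\bibitem{AGV} V.I. Arnold, S.M. Gusein-Zade and A.N. Varchenko, Singularities of Differentiable Maps,
Vol. I, Birkh\"auser, 1985.
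\bibitem{BDM} L.V. Bogdanov, V.S. Dryuma and S.V. Manakov, Dunajski generalization of the second
heavenly equation: dressing method and the hierarchy, J. Phys. A 40 (2007) 14383.
\bibitem{MS} S.V. Manakov and P.M. Santini, Cauchy problem on the plane for the dispersionless
Kadomtsev-Petviashvili equation, JETP Lett. 83 (2006) 462.
\bibitem{BZM} S.P. Burtsev, V.E. Zakharov and A.V. Mikhailov, Inverse scattering method with variable
spectral parameter, Theor. Math. Phys. 70 (1987) 227.
\end{thebibliography}
\end{document}
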